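\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{{\mathbb T^2}}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ten}{\mathscr T}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\title{A direct construction of Struwe-like solutions\\ for the Stochastic Harmonic Map Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

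\begin{document}
\maketitle

\noindent{\small\textit{Keywords---} Stochastic partial differential equation, harmonic maps, critical regularity\\
\textit{Mathematics Subject Classification---} 60H15, 58E20, 35K55}

\begin{abstract}
A.~Hocquet proved that the two-dimensional Stochastic Harmonic Map flow, with initial datum in $H^1$ and noise of trace class in $H^1$, has a global solution which is strong except at finitely many bubbling times. We give a short proof under the same assumptions. One contraction in a time-weighted space solves the equation directly in $H^1$. No regularized problem, higher-order estimate or stochastic compactness argument is needed. The singular points are then found as the atoms of the limit of the energy measures. A last section gives a short proof of the accompanying uniqueness criterion.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivations}
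This note concerns the Stratonovich equation
\begin{equation}\label{SPDE}
\mathrm du=(\Delta u+u|\nabla u|^2)\dd t+u\times\circ\,\mathrm dW\quad\text{on }(0,T]\times\T,\qquad u(0)=u_0,
\end{equation}
for maps from $\T=\R^2/\mathbb Z^2$ to the unit sphere $\Sp\subset\R^3$. It is a simplified model for a ferromagnet subject to thermal fluctuations. Both $u_0$ and the Wiener process $W$ have only $H^1$ regularity in space.

\paragraph{Struwe-like solutions}
For $W=0$, M.~Struwe \cite{Struwe} constructed a global solution which is regular apart from finitely many concentrations of energy. A.~Freire \cite{Freire} showed that it is the only weak solution with non-increasing energy. A.~Hocquet \cite{Hocquet} extended both results to \eqref{SPDE}.

The construction in \cite{Hocquet} starts by smoothing $u_0$ and $W$, and most of the work goes into removing this regularization. It takes exponential moments, an $H^2$ estimate based on a rough Gronwall lemma, a bootstrap, tightness, the Skorokhod and martingale representation theorems, a uniform lower bound on the concentration times, and the Gy\"ongy--Krylov lemma. A similar scheme is used for the Ericksen--Leslie system in \cite{dBHP}; see also the compactness argument of \cite{Feng}. B.~Goldys, C.~Jiao and C.~Melcher \cite{GJM} treat the full Landau--Lifshitz--Gilbert equation, which we do not consider, through a gauge transformation that turns the noise into random coefficients. The recent work \cite{LMR} avoids a change of probability space, but its energy-variational solutions are only known to satisfy $|u|\le1$.

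\paragraph{Solving the equation at the critical regularity}
The steps listed above become unnecessary once \eqref{SPDE} can be solved locally for the given $u_0$ and $W$. The obstacle to a contraction in $C(H^1)\cap L^2(H^2)$ is the term $(u-v)|\nabla u|^2$. It calls for an $L^\infty$ bound on $u-v$, which this norm just fails to give. That bound is recovered if one also controls $t^{1/4}|\nabla u(t)|_{L^4}$. Our main observation is that $H^1$ noise is a lower-order perturbation in the resulting norm (Proposition~\ref{pro:noise}). Since the solution can then be restarted from any random $H^1$ datum, no estimate on its lifetime is needed either.

The tools are classical. Time-weighted norms go back to H.~Fujita and T.~Kato \cite{FK}; for deterministic geometric flows see \cite{Soyeur,Melcher}. The cut-off by a running norm is that of A.~de Bouard and A.~Debussche \cite{dBD}. Maximal solutions are obtained by a standard exhaustion of stopping times, as in \cite{GZ}. The small-energy inequality and the counting of singularities by energy loss are Struwe's ideas. The stochastic energy computation and the $L^2$ uniqueness estimate appear in \cite{Hocquet}. We prove the versions we need and use no result of \cite{Hocquet}.

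\subsection{Notation and settings}
We write $|\cdot|_p$ for the norm of $L^p(\T)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. Repeated indices $k\in\{1,2\}$ are summed. The \emph{tension} of $v\in H^1(\T;\Sp)$ is the distribution $\ten_v:=\Delta v+v|\nabla v|^2$. If $v\in H^2(\T;\Sp)$, then
\begin{equation}\label{geometry}
v\cdot\partial_kv=0,\qquad v\cdot\Delta v=-|\nabla v|^2,\qquad \Delta v\cdot\ten_v=|\ten_v|^2 .
\end{equation}

Fix $T>0$ and a stochastic basis $(\Omega,\mathcal F,\PP,(\mathcal F_t))$ satisfying the usual conditions. It carries independent $\R^3$-valued Brownian motions $B_\ell$, and
\begin{equation}\label{noise}
W=\sum_\ell\phi_\ell B_\ell,\qquad \phi_\ell\in H^1(\T;\R),\qquad\sum_\ell|\phi_\ell|_{H^1}^2<\infty .
\end{equation}
This is the noise of \cite{Hocquet}, the $\phi_\ell$ being the images of an orthonormal basis under a Hilbert--Schmidt operator $\phi:L^2\to H^1$. Let
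\[
\kappa:=\sum_\ell|\nabla\phi_\ell|_2^2,\qquad F:=-\sum_\ell\phi_\ell^2,\qquad \Phi(v):=(\phi_\ell\,v\times e_i)_{\ell,i},
\]
where $(e_i)$ is the canonical basis of $\R^3$. Thus $v\times\mathrm dW=\Phi(v)\dd B$. Since $H^1\subset L^6$, we have $F\in L^2$ and
\begin{equation}\label{Phi}
|\Phi(v)|_{\ell^2(H^1)}\le C_\phi\big(|v|_\infty+|\nabla v|_3\big).
\end{equation}
The It\^o form of \eqref{SPDE} is
\begin{equation}\label{Ito}
\mathrm du=(\ten_u+Fu)\dd t+u\times\mathrm dW .
\end{equation}

We may assume that $W$ is defined for all $t\ge0$, by appending independent increments after $T$. Statements that start at time $0$ then apply from any stopping time $\sigma\le T$, using $W(\sigma+\cdot)-W(\sigma)$ and $(\mathcal F_{\sigma+t})$.

\subsection{Notion of solution and main results}
\begin{definition}[strong solution]
Let $\sigma\le\tau\le T$ be stopping times. A progressively measurable process $u$ with values in $H^1(\T;\Sp)$ is a \emph{strong solution on $[\sigma,\tau]$} if, almost surely, $u\in C([\sigma,\tau];H^1)\cap L^2(\sigma,\tau;H^2)$ and \eqref{Ito} holds on this interval as an integral equation in $L^2$. A \emph{local strong solution on $[\sigma,\tau)$} is defined likewise, with paths in $C([\sigma,\tau);H^1)\cap L^2_{\rm loc}([\sigma,\tau);H^2)$.
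\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{noise} and let $u_0\in H^1(\T;\Sp)$. There exist an adapted process
\[
u\in L^\infty(\Omega;C([0,T];L^2))\cap L^2(\Omega;L^\infty(0,T;H^1))
\]
and stopping times $0=\vartheta^0<\vartheta^1<\dots<\vartheta^J=T$, with $J$ random and $\E J<\infty$, such that the following holds almost surely.
\begin{enumerate}[label=(\roman*)]
\item For $0\le j<J$, $u$ is a local strong solution on $[\vartheta^j,\vartheta^{j+1})$.
\item For $1\le j\le J$, $u(t)\to u(\vartheta^j)$ weakly in $H^1$ as $t\nearrow\vartheta^j$.
\item For $1\le j<J$, there are a finite non-empty random set $\Sg^j\subset\T$ and masses $m^j_x\ge\epsilon_1:=\pi$ such that, weakly as measures,
\begin{equation}\label{measure}
|\nabla u(t)|^2\dd y\longrightarrow|\nabla u(\vartheta^j)|^2\dd y+\sum_{x\in\Sg^j}m^j_x\delta_x\qquad\text{as }t\nearrow\vartheta^j .
\end{equation}
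In particular, for all $x\in\Sg^j$ and $\varrho>0$,
\begin{gather}
\liminf_{t\nearrow\vartheta^j}\int_{B(x,\varrho)}|\nabla u(t)|^2\dd y\ge\epsilon_1,\label{concentration}\\
|\nabla u(\vartheta^j)|_2^2\le\lim_{t\nearrow\vartheta^j}|\nabla u(t)|_2^2-\epsilon_1\,\#\Sg^j .\label{drop}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{remark}
This is the existence theorem of \cite{Hocquet}, with the addition of \eqref{measure} and an explicit $\epsilon_1$. Since (ii) is pathwise, it holds along every sequence of stopping times $\zeta_n\nearrow\vartheta^j$. In \cite{Hocquet}, \eqref{concentration} is written with a limit. By \eqref{measure} that limit exists unless $\partial B(x,\varrho)$ meets $\Sg^j$; for these finitely many radii we read it as a lower limit.
\end{remark}

We call $u$ the \emph{Struwe solution}. The second result characterizes it within a larger class.

\begin{definition}[weak martingale solution]
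A \emph{weak martingale solution} consists of a stochastic basis as above and a progressively measurable process $v$ with values in $H^1(\T;\Sp)$. It has paths in $C([0,T];L^2)$, solves \eqref{Ito} on $[0,T]$ with $v(0)=u_0$, and satisfies
\[
\E\Big[\operatorname*{ess\,sup}_{t\le T}|\nabla v(t)|_2^2+\int_0^T|\ten_v|_2^2\dd t\Big]<\infty .
\]
\end{definition}

\begin{theorem}[Uniqueness criterion]\label{thm:unique}
Let $v$ be a weak martingale solution and let $\mathscr G(t):=\frac12|\nabla v(t)|_2^2-\kappa t$. Then $v$ is the Struwe solution on its stochastic basis if and only if $\mathscr G$ is a supermartingale, in the sense that
\begin{equation}\label{super}
\E\,\mathscr G(\rho)\le\E\,\mathscr G(\sigma)\qquad\text{for all stopping times }\sigma\le\rho\le T .
\end{equation}
\end{theorem}

\begin{remark}
The proof in \cite{Hocquet} applies optional sampling to $\mathscr G$. As $\mathscr G$ is not known beforehand to be right-continuous, we include optional sampling in the meaning of ``supermartingale''. We make no claim when the inequality is only known at deterministic times.
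\end{remark}

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects the elementary estimates and proves local solvability in $H^1$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:unique} proves Theorem~\ref{thm:unique} and plays no role in the construction.

\section{Preliminaries}\label{sec:prelim}
\subsection{Interpolation inequalities}
We use the embeddings $H^{3/2}\subset W^{1,4}\subset L^\infty$, Ladyzhenskaya's inequality on $\T$, and the isoperimetric Sobolev inequality on $\R^2$:
\begin{equation}\label{interp}
|w|_4^2\le C|w|_2|w|_{H^1},\qquad
|g|_{L^2(\R^2)}\le\frac1{2\sqrt\pi}|\nabla g|_{L^1(\R^2)}\quad\text{for }g\in W^{1,1}(\R^2).
\end{equation}

\begin{lemma}\label{lem:gronwall}
Let $w\in C([a,b];L^2)\cap L^2(a,b;H^1)$ with $w(a)=0$ and $|w|_2^2$ absolutely continuous. If
$\frac12\frac{\mathrm d}{\mathrm dt}|w|_2^2+|\nabla w|_2^2\le\int_\T V|w|^2$ for some $V\in L^2(a,b;L^2)$, then $w=0$.
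\end{lemma}
\begin{proof}
The right side is at most $|V|_2|w|_4^2\le|\nabla w|_2^2+C(1+|V|_2^2)|w|_2^2$. Apply Gronwall's lemma.
\end{proof}

For each disc in $\T$ with rational centre and rational radius less than $1/4$, fix a smooth function $0\le\eta\le1$ supported in the disc and equal to $1$ on the concentric disc of half the radius. Let $\mathfrak C$ be this countable family.

\begin{lemma}\label{lem:small}
Let $\eta\in\mathfrak C$, $0<\lambda<1$ and $v\in H^2(\T;\Sp)$. If $\int_{\spt\eta}|\nabla v|^2\le\pi\lambda^2$, then
\[
(1-\lambda)\,\big|\eta|\nabla v|^2\big|_2\le|\ten_v|_2+C_\eta .
\]
\end{lemma}
\begin{proof}
For $g=\eta|\nabla v|^2$, \eqref{interp} and the Cauchy--Schwarz inequality give $|g|_2\le\lambda|\eta\nabla^2v|_2+C_\eta$. In the identity $|\nabla^2(\eta v)|_2=|\Delta(\eta v)|_2$, the terms containing derivatives of $\eta$ are bounded in $L^2$ by $C_\eta$. Hence $|\eta\nabla^2v|_2\le|\eta\Delta v|_2+C_\eta\le|\ten_v|_2+|g|_2+C_\eta$.
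\end{proof}

\subsection{Parabolic estimates}
Let $S(t)=e^{t\Delta}$ and
\[
S*b(t):=\int_0^tS(t-s)b(s)\dd s,\qquad S\diamond\Psi(t):=\int_0^tS(t-s)\Psi(s)\dd B(s).
\]
The only result on stochastic PDEs that we quote concerns the linear heat equation. It follows by localization from \cite[Theorem 4.2.4]{LR} for the triple $H^2\subset H^1\subset L^2$; see \cite[Chapter 6]{DPZ} for the mild form.

\begin{proposition}\label{pro:linear}
Let $f\in H^1$ be $\mathcal F_0$-measurable, and let $b,\Psi$ be progressively measurable with $\int_0^h(|b|_2^2+|\Psi|_{\ell^2(H^1)}^2)\dd t<\infty$ a.s. Then $v=Sf+S*b+S\diamond\Psi$ has paths in $C([0,h];H^1)\cap L^2(0,h;H^2)$ and solves $\mathrm dv=(\Delta v+b)\dd t+\Psi\dd B$, $v(0)=f$, in $L^2$.
\end{proposition}

From now on $h\le1$, and constants do not depend on $h$. Define
\begin{align*}
[\xi]_t&:=\sup_{0<s\le t}s^{1/4}|\xi(s)|_4+\|\xi\|_{L^4(0,t;L^4)},\\
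\|b\|_Y&:=\sup_{0<s\le h}s^{1/2}|b(s)|_2+\|b\|_{L^2(0,h;L^2)},\\
\|v\|_X&:=\sup_{0<s\le h}\big(|v(s)|_\infty+|\nabla v(s)|_2\big)+[\nabla v]_h .
\end{align*}
Let $X$ be the Banach space of $v\in C([0,h];H^1)\cap C((0,h];W^{1,4})$ with $\|v\|_X<\infty$. By H\"older's inequality,
\begin{equation}\label{holder}
\big\||\xi|\,|\xi'|\big\|_Y\le[\xi]_h[\xi']_h .
\end{equation}

\begin{proposition}\label{pro:heat}
If $f\in H^1\cap L^\infty$, then $\|Sf\|_X\le C(|f|_\infty+|\nabla f|_2)$ and $[\nabla Sf]_t\to0$ as $t\to0$. Moreover, there is a constant $C_0\ge1$ such that $S*b\in X$ and $\|S*b\|_X\le C_0\|b\|_Y$ whenever $\|b\|_Y<\infty$.
\end{proposition}
\begin{proof}
Testing the equation of $v=Sf+S*b$ with $\Delta v$ and using \eqref{interp} gives
\[
\|\nabla v\|_{L^4(0,h;L^4)}\le C\big(|\nabla f|_2+\|b\|_{L^2(0,h;L^2)}\big).
\]
For the suprema we use the heat kernel bounds, valid for $t\le1$:
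\[
t^{1/4}|S(t)g|_4+t^{1/2}\big(|S(t)g|_\infty+|\nabla S(t)g|_2\big)+t^{3/4}|\nabla S(t)g|_4\le C|g|_2 .
\]
The estimate of $Sf$ follows, since $S(t)$ is a contraction of $L^\infty$ and $L^2$. The quantity $t^{1/4}|S(t)\nabla f|_4$ tends to $0$ for smooth $f$, hence for all $f\in H^1$ by density. The estimate of $S*b$ follows from
\[
\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s=\pi,\qquad\int_0^t(t-s)^{-3/4}s^{-1/2}\dd s=Ct^{-1/4}.
\]
Continuity in $W^{1,4}$ for $t>0$ holds because $t^{-3/4}$ is integrable and $b$ is bounded in $L^2$ away from $s=0$.
\end{proof}

Let $\mathbb X$ be the Banach space of adapted processes with paths in $X$ and $\|v\|_{\mathbb X}^5:=\E\|v\|_X^5<\infty$. The noise acts on $\mathbb X$ through the linear operator
\[
Lv:=S*(Fv)+S\diamond\Phi(v).
\]

\begin{proposition}\label{pro:noise}
For $v\in\mathbb X$, the process $Lv$ has paths in $C([0,h];H^{3/2})$, and $\|Lv\|_{\mathbb X}\le C_\phi h^{1/30}\|v\|_{\mathbb X}$.
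\end{proposition}
\begin{proof}
Since $H^{3/2}\subset W^{1,4}$, it suffices to estimate $Lv$ in $C([0,h];H^{3/2})$. The norm of $S(t):L^2\to H^{3/2}$ is at most $Ct^{-3/4}$, so the first term is bounded by $Ch^{1/4}|F|_2\|v\|_X$.

Next, $|\nabla v(t)|_3\le|\nabla v(t)|_2^{1/3}|\nabla v(t)|_4^{2/3}\le t^{-1/6}\|v\|_X$. By \eqref{Phi}, $\Psi:=\Phi(v)$ therefore satisfies
\begin{equation}\label{Psi}
\E\int_0^h|\Psi|^5_{\ell^2(H^1)}\dd t\le C_\phi h^{1/6}\|v\|_{\mathbb X}^5 .
\end{equation}
Fix $\frac9{20}<\alpha<\frac12$. The factorization formula \cite[Section 5.3]{DPZ} reads
\[
S\diamond\Psi(t)=\frac{\sin\pi\alpha}\pi\int_0^t(t-s)^{\alpha-1}S(t-s)Z(s)\dd s,\qquad
Z(s):=\int_0^s(s-r)^{-\alpha}S(s-r)\Psi(r)\dd B(r).
\]
As $2\alpha<1$, the Burkholder--Davis--Gundy (BDG) and Young inequalities bound $\E\int_0^h|Z|_{H^1}^5$ by a multiple of the left side of \eqref{Psi}. The norm of $t^{\alpha-1}S(t):H^1\to H^{3/2}$ is at most $Ct^{\alpha-5/4}$, which lies in $L^{5/4}(0,1)$. By H\"older's inequality, convolution with this kernel is bounded from $L^5(0,h;H^1)$ to $C([0,h];H^{3/2})$.
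\end{proof}

\subsection{Local solvability}
The noise does not change lengths. Precisely, suppose that $\mathrm dw=(a+Fw)\dd t+w\times\mathrm dW$, where a.s.\ $w$ is bounded and $a\in L^2(L^2)$. Then, a.s.\ and for all $t$,
\begin{equation}\label{length}
|w(t)|^2=|w(0)|^2+2\int_0^tw\cdot a\dd s\qquad\text{a.e.\ on }\T .
\end{equation}
To see this, apply It\^o's formula in $L^2$ to $\int_\T\psi|w|^2$, for $\psi$ in a countable dense subset of $C(\T)$. The martingale vanishes because $w\perp w\times e_i$, and the correction $\sum_{\ell,i}\phi_\ell^2|w\times e_i|^2=-2F|w|^2$ cancels the contribution of $Fw$.

\begin{theorem}\label{thm:local}
Let $\sigma\le T$ be a stopping time and let $f\in H^1(\T;\Sp)$ be $\mathcal F_\sigma$-measurable. There is a strong solution with $u(\sigma)=f$ on some $[\sigma,\tau]$, where $\tau>\sigma$ a.s.\ on $\{\sigma<T\}$.
\end{theorem}
\begin{proof}
After shifting time by $\sigma$, it suffices to solve the equation on $[0,\tau_0]$ for a stopping time $\tau_0>0$; then take $\tau=(\sigma+\tau_0)\wedge T$. We may assume $\E|f|_{H^1}^5<\infty$. Indeed, $W$ remains a Wiener process under the equivalent probability $c\,e^{-|f|_{H^1}}\PP$, whose density is measurable at the initial time.

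\smallskip\noindent\textit{The truncated nonlinearity.}
Set $\delta:=1/(32C_0)$ and $\chi(r):=\min\{1,(2-r/\delta)^+\}$. Let $P$ be the nearest-point projection of $\R^3$ onto the closed unit ball, which is $1$-Lipschitz. For $v\in X$ define
\[
\xi_v(t):=\chi([\nabla v]_t)\nabla v(t),\qquad N(v):=P(v)|\xi_v|^2 .
\]
The field $\xi_v$ vanishes outside the initial interval $I_v:=\{t:[\nabla v]_t\le2\delta\}$, and $[\mathbf 1_{I_v}\nabla v]_h\le2\delta$. Given $v,w\in X$, we may assume $I_w\subset I_v$, and then
\[
|\xi_v-\xi_w|\le\delta^{-1}\|v-w\|_X\,\mathbf 1_{I_v}|\nabla v|+|\nabla(v-w)| .
\]
Thus $[\xi_v]_h\le2\delta$ and $[\xi_v-\xi_w]_h\le3\|v-w\|_X$. By \eqref{holder},
\[
\|N(v)\|_Y\le4\delta^2,\qquad\|N(v)-N(w)\|_Y\le(4\delta^2+12\delta)\|v-w\|_X\le16\delta\|v-w\|_X .
\]

\smallskip\noindent\textit{The fixed point.}
By Propositions~\ref{pro:heat} and~\ref{pro:noise}, the map
\[
v\longmapsto Sf+S*N(v)+Lv
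\]
sends $\mathbb X$ to itself, with Lipschitz constant at most $\frac12+C_\phi h^{1/30}$. For small $h$ it has a fixed point $u$. As $t\to0$, both $[\nabla Sf]_t$ and $[\nabla Lu]_t$ tend to $0$, the latter because $Lu$ has bounded paths in $W^{1,4}$. Therefore
\[
\lim_{t\to0}[\nabla u]_t\le4C_0\delta^2<\delta\qquad\text{a.s.},
\]
and the stopping time $\tau_0:=h\wedge\inf\{t>0:[\nabla u]_t\ge\delta\}$ is positive. By Proposition~\ref{pro:linear}, $u\in C([0,h];H^1)\cap L^2(0,h;H^2)$, and on $[0,\tau_0]$
\[
\mathrm du=(\Delta u+P(u)|\nabla u|^2+Fu)\dd t+u\times\mathrm dW .
\]

\smallskip\noindent\textit{The constraint.}
By \eqref{length}, $q:=|u|^2-1$ satisfies $q(0)=0$ and
\[
\partial_tq-\Delta q=2\,(u\cdot P(u)-1)\,|\nabla u|^2\qquad\text{on }[0,\tau_0].
\]
Since $|u\cdot P(u)-1|\le|q|$, Lemma~\ref{lem:gronwall} with $V=2|\nabla u|^2$ gives $q=0$. Hence $P(u)=u$, and $u$ solves \eqref{Ito}.
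\end{proof}

\begin{lemma}\label{lem:unique}
Let $u,v$ be strong or weak solutions driven by the same $W$. Almost surely, the following holds for every interval $[a,b]$ on which both are defined: if $u(a)=v(a)$ and $u,v\in L^2(a,b;H^2)$, then $u=v$ on $[a,b]$.
\end{lemma}
\begin{proof}
For $w=u-v$ we have $u\cdot w=-v\cdot w=\frac12|w|^2$. So \eqref{length} gives, on $[a,b]$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}|w|_2^2=\langle w,\ten_u-\ten_v\rangle=-|\nabla w|_2^2+\frac12\int_\T\big(|\nabla u|^2+|\nabla v|^2\big)|w|^2 .
\]
By \eqref{geometry}, $|\nabla u|^2\le|\Delta u|$ and $|\nabla v|^2\le|\Delta v|$, so Lemma~\ref{lem:gronwall} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
In Steps 1 to 3 we fix a stopping time $\sigma\le T$ and an $\mathcal F_\sigma$-measurable datum $f\in H^1(\T;\Sp)$ with $\E|\nabla f|_2^2<\infty$. All solutions satisfy $u(\sigma)=f$, and $E(t):=\frac12|\nabla u(t)|_2^2$.

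\subsection{Step 1: the energy identity}
\begin{proposition}\label{pro:energy}
Let $u$ be a strong solution on $[\sigma,\tau]$ and let $\psi\in C^\infty(\T)$. Then
\begin{equation}\label{local-energy}
\mathrm d\int_\T\frac\psi2|\nabla u|^2=\int_\T\Big(\psi\sum_\ell|\nabla\phi_\ell|^2-\psi|\ten_u|^2-\partial_k\psi\,\partial_ku\cdot\ten_u\Big)\dd y\dd t+\mathrm dM^\psi,
\end{equation}
where $M^\psi(\sigma)=0$ and
\[
\mathrm dM^\psi=\sum_\ell\Big(\int_\T\psi\,\partial_k\phi_\ell\;\partial_ku\times u\dd y\Big)\cdot\mathrm dB_\ell,\qquad
\mathrm d\langle M^\psi\rangle\le2\kappa|\psi|_\infty^2E\dd t .
\]
\end{proposition}
\begin{proof}
Apply It\^o's formula in $L^2$ to $\frac12\int\psi|\nabla S(\epsilon)u|^2$. We can let $\epsilon\to0$ by dominated convergence, because $u\in C(H^1)\cap L^2(H^2)$, the drift is in $L^2(L^2)$, and $\Phi(u)\in L^2(\ell^2(H^1))$ by \eqref{Phi}. The resulting drift is
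\[
-\langle\dv(\psi\nabla u),\ten_u+Fu\rangle+\sum_\ell\int_\T\psi|\nabla(\phi_\ell u)|^2 .
\]
By \eqref{geometry}, $-\dv(\psi\nabla u)\cdot Fu=\psi F|\nabla u|^2$ and $\sum_\ell|\nabla(\phi_\ell u)|^2=\sum_\ell|\nabla\phi_\ell|^2-F|\nabla u|^2$. The terms in $F$ cancel, and $\Delta u\cdot\ten_u=|\ten_u|^2$ gives the drift in \eqref{local-energy}. The martingale is identified by $\partial_ku\cdot\partial_k(\phi_\ell u\times e_i)=\partial_k\phi_\ell\,(\partial_ku\times u)\cdot e_i$. Its bracket is bounded by the Cauchy--Schwarz inequality.
\end{proof}

For $\psi=1$ and $D(t)=\int_\sigma^t|\ten_u|_2^2\dd s$ we obtain
\begin{equation}\label{balance}
E(t)+D(t)=E(\sigma)+\kappa(t-\sigma)+M^1(t).
\end{equation}
By the BDG inequality, $\E\sup|M^1|\le C\,\E(\kappa T\sup E)^{1/2}\le\frac12\E\sup E+C\kappa T$. Hence any identity of the form \eqref{balance}, with $D\ge0$ and $\E\sup E<\infty$, implies
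\begin{equation}\label{moment}
\E\sup_{[\sigma,\tau]}(E+D)\le2\,\E E(\sigma)+C\kappa T .
\end{equation}
For a strong solution, the condition $\E\sup E<\infty$ is removed by stopping when $E\ge n$ and letting $n\to\infty$.

\subsection{Step 2: the maximal solution}
Let $\Theta$ be the set of stopping times $\tau\in[\sigma,T]$ for which a strong solution exists on $[\sigma,\tau]$. By Lemma~\ref{lem:unique}, two such solutions agree where both are defined. So they can be glued, and $\Theta$ is stable under maxima. Choose an increasing sequence $\tau_n\in\Theta$ with $\E\tau_n\to\sup_{\tau\in\Theta}\E\tau$, and let $\vartheta:=\lim\tau_n$. This defines a local strong solution $u$ on $[\sigma,\vartheta)$.

Every $\tau\in\Theta$ satisfies $\E\max(\tau,\vartheta)=\lim\E\max(\tau,\tau_n)\le\E\vartheta$, so $\tau\le\vartheta$ a.s. By Theorem~\ref{thm:local}, the solution can be continued beyond $\tau$ on $\{\tau<T\}$. Therefore
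\begin{equation}\label{strict}
\tau<\vartheta\quad\text{a.s.\ on }\{\tau<T\},\qquad\text{for every }\tau\in\Theta .
\end{equation}
In particular $\vartheta>\sigma$ on $\{\sigma<T\}$. Limits as $t\nearrow\vartheta$ are taken on this event.

Applying \eqref{moment} to $\tau_n$ gives
\begin{equation}\label{bound}
\E\Big[\sup_{[\sigma,\vartheta)}E+\int_\sigma^\vartheta|\ten_u|_2^2\dd t\Big]<\infty .
\end{equation}
So the time integrals in \eqref{Ito} and \eqref{local-energy} converge absolutely up to $\vartheta$, and the martingales are square integrable up to $\vartheta$. All of them have limits a.s.\ as $t\nearrow\vartheta$.

From \eqref{Ito} we see that $u(t)$ converges in $L^2$, hence weakly in $H^1$. The limit $u(\vartheta)\in H^1(\T;\Sp)$ is $\mathcal F_\vartheta$-measurable, $\E E(\vartheta)<\infty$, and \eqref{Ito} holds on $[\sigma,\vartheta]$. From \eqref{local-energy} we see that all Fourier coefficients of $|\nabla u(t)|^2$ converge. Thus there is a finite random measure $\mu$ such that a.s.
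\begin{equation}\label{mu}
|\nabla u(t)|^2\dd y\longrightarrow\mu\qquad\text{weakly, as }t\nearrow\vartheta .
\end{equation}

\subsection{Step 3: the singular set}
Define the finite random set $\Sg:=\{x\in\T:\mu(\{x\})\ge\pi\}$.

\begin{proposition}\label{pro:singular}
Almost surely, $\mu=|\nabla u(\vartheta)|^2\dd y$ on $\T\setminus\Sg$, and $\Sg\ne\emptyset$ if $\vartheta<T$.
\end{proposition}
\begin{proof}
For $\eta\in\mathfrak C\cup\{1\}$ and $n\ge1$, let
\[
Q_\eta(t):=\int_\sigma^{t\wedge\vartheta}\big|\eta|\nabla u|^2\big|_2^2\dd s,\qquad
\zeta_{\eta,n}:=\vartheta\wedge\inf\{t\ge\sigma:Q_\eta(t)\ge n\}.
\]
On $[\sigma,\vartheta)$ we have $\mathrm d(\eta u)=(\Delta(\eta u)+b)\dd t+\Psi\dd B$, where
\[
b=\eta u|\nabla u|^2+F\eta u-2\partial_k\eta\,\partial_ku-u\Delta\eta,\qquad\Psi=\Phi(\eta u).
\]
Set $b$ and $\Psi$ equal to zero from time $\zeta_{\eta,n}$ on. They then satisfy the hypothesis of Proposition~\ref{pro:linear}, by \eqref{bound}, \eqref{Phi} and $|\eta\nabla u|^4\le\eta^2|\nabla u|^4$. The resulting linear solution with datum $\eta f$ equals $\eta u$ before $\zeta_{\eta,n}$, since their difference solves the heat equation with zero datum. By continuity in $L^2$ they also agree at $\zeta_{\eta,n}$. Hence, a.s.\ for all $\eta$ and $n$,
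\begin{equation}\label{closed}
\eta u\in C([\sigma,\zeta_{\eta,n}];H^1)\cap L^2(\sigma,\zeta_{\eta,n};H^2).
\end{equation}
In particular $\zeta_{1,n}\in\Theta$. The rest of the argument is pathwise.

Let $x\notin\Sg$. Choose $\eta\in\mathfrak C$ equal to $1$ near $x$, and $\lambda<1$, with $\mu(\spt\eta)<\pi\lambda^2$. As $\spt\eta$ is closed, \eqref{mu} gives $\int_{\spt\eta}|\nabla u(t)|^2\le\pi\lambda^2$ for $t$ close to $\vartheta$. Lemma~\ref{lem:small} and \eqref{bound} now yield $Q_\eta(\vartheta)<\infty$, so $\zeta_{\eta,n}=\vartheta$ for large $n$. By \eqref{closed}, $\eta u(t)\to\eta u(\vartheta)$ strongly in $H^1$. Thus $\mu=|\nabla u(\vartheta)|^2\dd y$ near $x$, which proves the first assertion.

If $\Sg=\emptyset$, finitely many such neighbourhoods cover $\T$. Then $Q_1(\vartheta)<\infty$, so $\zeta_{1,n}=\vartheta$ for some $n$. By \eqref{strict}, this forces $\vartheta=T$.
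\end{proof}

\subsection{Step 4: end of the proof}
Let $\vartheta^0=0$ and $u(0)=u_0$. Define $\vartheta^{j+1}$, the process $u$ on $[\vartheta^j,\vartheta^{j+1}]$ and the set $\Sg^{j+1}$ by applying Steps 2 and 3 with $\sigma=\vartheta^j$ and $f=u(\vartheta^j)$. The sequence $(\vartheta^j)$ increases strictly until it reaches $T$ and is constant afterwards. Let $J:=\inf\{j:\vartheta^j=T\}\le\infty$.

Properties (i) and (ii) were shown in Step 2, and \eqref{measure} is Proposition~\ref{pro:singular}. Evaluating \eqref{measure} on open balls and on $\T$ gives \eqref{concentration} and \eqref{drop}.

At each $\vartheta^j$, $j\ge1$, the energy can only jump downwards, and it does so by at least $\pi/2$ if $\vartheta^j<T$. Adding the identities \eqref{balance} over successive intervals, we obtain \eqref{balance} on $[0,\vartheta^n]$ with $\sigma=0$ and
\begin{equation}\label{D}
D(t)=\int_0^t|\ten_u|_2^2\dd s+\sum_{0<s\le t}\big(E(s-)-E(s)\big).
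\end{equation}
Since $\E\sup_{[0,\vartheta^n]}E<\infty$ by \eqref{bound}, estimate \eqref{moment} applies, and its right side does not depend on $n$. As $D(\vartheta^n)\ge\frac\pi2\min(n,J-1)$, we get
\[
\frac\pi2\,\E(J-1)\le2E(0)+C\kappa T .
\]
Thus $J<\infty$ a.s., and $u$ is defined on $[0,T]$. Letting $n\to\infty$ in \eqref{moment} gives $\E\sup_{[0,T]}(E+D)<\infty$, so $u\in L^2(\Omega;L^\infty(0,T;H^1))$. Finally $u$ is continuous in $L^2$ and $|u|=1$, so $u\in L^\infty(\Omega;C([0,T];L^2))$. \qed

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}
By Step 4, the Struwe solution is a weak martingale solution and $\mathscr G=E(0)+M^1-D$. Here $M^1$ is a square-integrable martingale and $D$, given by \eqref{D}, is non-decreasing. So \eqref{super} holds. For the converse we follow M.~Rupflin's approach \cite{Rupflin} to the deterministic theorem, and gain regularity on each time slice separately.

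\subsection{Regularity of the time slices}
We use Wente's inequality \cite{Wente} (see also \cite[Chapter 3]{Helein}): for $a,b\in H^1(\T;\R)$,
\begin{equation}\label{wente}
|\partial_1a\,\partial_2b-\partial_2a\,\partial_1b|_{H^{-1}}\le C|\nabla a|_2|\nabla b|_2 .
\end{equation}
The next lemma is known \cite{Rupflin}. The proof below combines H\'elein's form of the nonlinearity with an elliptic version of the two Neumann series used in \cite{Freire,Hocquet}.

\begin{lemma}\label{lem:elliptic}
If $v\in H^1(\T;\Sp)$ and $\ten_v\in L^2$, then $v\in H^2$.
\end{lemma}
\begin{proof}
Let $A_k:=v\times\partial_kv$, so that $v|\nabla v|^2=\partial_kv\times A_k$. Testing $\Delta v=\ten_v-v|\nabla v|^2$ with $\varphi\times v\in H^1\cap L^\infty$, for smooth $\varphi$, shows that $\dv A=v\times\ten_v\in L^2$. Hence the gradient part of $A$ is in $H^1$. Adding to it finitely many Fourier modes of the divergence-free part, we write $A=R+\nabla^\perp\beta$ with $R\in H^1$ and $|\nabla\beta|_2$ as small as we please. Set $Kw:=(1-\Delta)^{-1}(\partial_kw\times\partial_k^\perp\beta)$. Since $L^{4/3}\subset H^{-1/2}$,
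\[
v-Kv=(1-\Delta)^{-1}\big(v-\ten_v+\partial_kv\times R_k\big)\in H^{3/2}.
\]
The norm of $K$ is at most $C|\nabla\beta|_2$ on $H^1$ by \eqref{wente}, and on $H^{3/2}$ by H\"older's inequality and $H^{3/2}\subset W^{1,4}$. So the Neumann series of $(1-K)^{-1}$ converges on both spaces, and $v\in H^{3/2}\subset W^{1,4}$. Then $\Delta v\in L^2$.
\end{proof}

\subsection{Conclusion}
Let $v$ satisfy \eqref{super} and let $u$ be the Struwe solution on the same basis. Let $\sigma:=T\wedge\inf\{t:u(t)\ne v(t)\}$. This is a stopping time, and $u(\sigma)=v(\sigma)$ by continuity in $L^2$. The paths of $v$ are weakly continuous in $H^1$, and $\E\sup_t|\nabla v(t)|_2^2<\infty$.

We first show that $z(t):=\nabla v(t)-\nabla v(\sigma)$ tends a.s.\ to $0$ in $L^2$ as $t\searrow\sigma$. Fix $\epsilon,h>0$ and let $I_h:=[\sigma,(\sigma+h)\wedge T]$. Given finitely many rationals $r\in[0,h]$, let $\rho$ be the first of the times $(\sigma+r)\wedge T$ at which $|z|_2>\epsilon$, or $(\sigma+h)\wedge T$ if there is none. Expanding the square and using \eqref{super},
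\[
\epsilon^2\,\PP(|z(\rho)|_2>\epsilon)\le\E|z(\rho)|_2^2\le2\kappa h+2\,\E\sup_{t\in I_h}|\langle\nabla v(\sigma),z(t)\rangle| .
\]
Since $|z|_2$ is lower semicontinuous, exhausting the rationals gives the same bound for $\epsilon^2\,\PP(\sup_{I_h}|z|_2>\epsilon)$. The bound tends to $0$ with $h$, by weak continuity and dominated convergence. As $\sup_{I_h}|z|_2$ is monotone in $h$, the claim follows.

Now argue pathwise on $\{\sigma<T\}$. Choose finitely many $\eta\in\mathfrak C$ such that the sets $\{\eta=1\}$ cover $\T$ and $\int_{\spt\eta}|\nabla v(\sigma)|^2<\pi/4$. These inequalities persist on $I_h$ for small $h$. By Lemma~\ref{lem:elliptic}, $v(t)\in H^2$ for a.e.\ $t$. Lemma~\ref{lem:small} then gives $|\nabla v|^2\in L^2(I_h;L^2)$, so $v\in L^2(I_h;H^2)$. For small $h$ we also have $u\in L^2(I_h;H^2)$, because $\sigma$ lies in some $[\vartheta^j,\vartheta^{j+1})$. By Lemma~\ref{lem:unique}, $u=v$ on $I_h$, contradicting the definition of $\sigma$. Hence $\sigma=T$ almost surely. \qed

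\end{document}
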